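\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\mathrm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\mathrm{m}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{SMOOTH COMPACTIFICATIONS OF UNIPOTENT GROUPS}}
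\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smooth connected unipotent groups have a smooth compactification over a field of degree of imperfection $1$, such as a local or global function field, and we find all smooth equivariant compactifications of the wound ones. We also obtain an obstruction for arbitrary connected linear algebraic groups, which is the only one for solvable groups over the separable closure. As consequences, there are rational groups with no smooth compactification, and the existence of one does not descend through separable extensions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{smooth compactification} of a smooth variety $Y$ over a field $K$ is a smooth projective $K$-scheme containing $Y$ as a dense open subscheme. When $Y$ is an algebraic group, the compactification is \emph{equivariant} if the action of $Y$ on itself by left translation extends to it. Such compactifications are a standard tool in the arithmetic of algebraic groups. They exist over every field for tori \cite{CHS}, and indeed for all reductive groups \cite{Nath}. For other groups over an imperfect field, resolution of singularities does not decide the matter, since it provides only a regular compactification. For instance, if $t \in K - K^p$ and $p > 2$, then the regular completion of the group $y^p = x + tx^p$ is not smooth; see \cite[Rem.\,4.14]{Brion}. This group is \emph{wound} unipotent, meaning that it receives no nonconstant map from the affine line.

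Which unipotent groups, then, have a smooth compactification? The problem arises in the work of Alfaraj \cite{Alfaraj} on Manin's conjecture for smooth equivariant compactifications of forms of $\Ga^n$ over global function fields. He shows that a nontrivial commutative unipotent group with a smooth compactification contains a nontrivial unirational subgroup \cite[Prop.\,2.8]{Alfaraj}, which excludes the wound ones of dimension less than $p-1$. He leaves the general existence problem open, remarking that it appears difficult. The basic positive examples are the groups
\[
P_n := \R_{K^{1/p^n}/K}(\Gm)/\Gm
\]
studied by Oesterl\'e \cite[Ch.\,VI, \S5]{Oesterle}, which are open in projective spaces.

We solve this problem over every field of degree of imperfection $1$, and the answer is that there are essentially no other examples. In \S\ref{sec:class} we prove that a smooth connected unipotent group has a smooth compactification, equivariant or not, precisely when its maximal wound quotient is a product of Weil restrictions of groups $P_n$ through finite separable extensions (Theorem \ref{thm:unipotent}). Moreover, the only smooth equivariant compactifications of wound groups are the corresponding products of Weil restrictions of projective spaces (Theorem \ref{thm:equivariant}). In particular, this lists all of the varieties that can occur in the wound case of Alfaraj's setting (Corollary \ref{cor:ptorsion}). For an arbitrary connected linear algebraic group we obtain a necessary condition on its Cartan subgroups, which is also sufficient for solvable groups over a separably closed field (Theorem \ref{thm:linear}).

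These results come from a theorem about varieties, proved in \S\ref{sec:boundary}. Let $X$ be smooth, projective and separably rationally connected over a separably closed field of degree of imperfection $1$, and let $Y \subset X$ be a dense open subscheme. A boundary divisor of geometric multiplicity $p^n$ gives a map $Y \to P_n$, and we show that the product of these maps is universal among maps from $Y$ to wound groups (Theorem \ref{thm:universal}). This is an analogue of Serre's description of the generalized Albanese variety in terms of the boundary \cite{Serre}. The proof computes a residue along each boundary divisor by restricting to a generic rational curve. It relies on generalized Jacobians and on two theorems of Rosengarten \cite{RosRigidity,RosExt}, all recalled in \S\ref{sec:curves}.

In \S\ref{sec:examples} we give examples of rational groups, both unipotent and perfect, with no smooth compactification, and of groups that acquire one only after a separable extension. In \S\ref{sec:higher} we turn to fields of higher degree of imperfection, over which we do not have a classification. We show that unirationality is still necessary for wound groups, and that new examples appear: in characteristic $2$, a smooth quadric of dimension six can be an equivariant compactification of a wound group (Example \ref{ex:quadric}).

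\subsection*{Notation and Conventions}

The letter $K$ denotes a field of characteristic $p > 0$, with separable closure $K_s$ and algebraic closure $\Kb$, and $K_n := K^{1/p^n}$. The field $K$ has \emph{degree of imperfection} $r$ when $[K:K^p] = p^r$. If $r = 1$, then $[K_n:K] = p^n$, the $K_n$ are the only finite purely inseparable extensions of $K$, and $K_s \otimes_K K_n = (K_s)_n$. Linear algebraic groups are smooth and affine. A \emph{wound group} is a smooth connected unipotent group to which every morphism from $\A^1$ is constant. Woundness is preserved by separable field extensions, and every wound group is an iterated extension of commutative wound groups \cite[Prop.\,B.3.2]{CGP}. We write commutative wound groups additively. Separable rational connectedness always refers to the variety over $\Kb$, and $\PP(V)$ is the space of lines in $V$.

\section{Rational curves and wound groups}
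\label{sec:curves}

This section collects what we need about maps from rational curves to wound groups. For a finite purely inseparable extension $L/K$, put
\[
P_{L/K} := \R_{L/K}(\Gm)/\Gm.
\]
This is the complement in $\PP(L)$ of the hypersurface defined by the norm form of $L/K$, and $\PP(L)$ is a smooth equivariant compactification of it. The group $P_{L/K}$ is unipotent and splits over $L$. It is wound over $K$, because a map $\A^1 \to P_{L/K}$ lifts to a unit of $L[z]$. When $K$ has degree of imperfection $1$, we write $P_n := P_{K_n/K}$; in particular, $P_0 = 0$.

Suppose that $K$ is separably closed. Let $x$ be a closed point of $\A^1 = \operatorname{Spec} K[z]$, and let $c_x \in K(x)$ be the value of $z$ at $x$. We have a morphism
\[
j_x\colon \PP^1 - \{x\} \longrightarrow P_{K(x)/K}, \qquad z \longmapsto [z - c_x], \qquad \infty \longmapsto 0.
\]
The following partial fraction decomposition is a form of the universal property of generalized Jacobians. It is used in the same way in the proof of \cite[Lem.\,3.2]{RosExt}.

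\begin{lemma}
\label{lem:partial}
Let $K$ be separably closed, let $U$ be a commutative wound $K$-group, and let $\Sigma \subset \A^1$ be a finite set of closed points. Every morphism $g\colon \PP^1 - \Sigma \to U$ can be written uniquely as
\[
g = g(\infty) + \sum_{x \in \Sigma} \psi_x \circ j_x, \qquad \psi_x \in \Hom(P_{K(x)/K}, U).
\]
The map $g$ is regular at $x$ if and only if $\psi_x = 0$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem, which holds over any field \cite[\S10.3, Th.\,2]{BLR}, the map $g - g(\infty)$ is the composite of the Abel--Jacobi map to the generalized Jacobian of some modulus $\mathfrak{m}$ supported on $\Sigma$ with a homomorphism. If $\mathfrak{m} = \operatorname{Spec} K[T]/(h)$, then this Jacobian is $\R_{\mathfrak{m}/K}(\Gm)/\Gm$, and up to sign the Abel--Jacobi map is $z \mapsto [z - T]$. The kernel of the surjection $\R_{\mathfrak{m}/K}(\Gm) \to \prod_x \R_{K(x)/K}(\Gm)$ is an iterated extension of vector groups, so it maps trivially to $U$. So does the copy of $\Gm$ in each factor. This proves the existence of the $\psi_x$.

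If $\psi_x = 0$, then $g$ is clearly regular at $x$. Conversely, if $g$ is regular at $x$, then $\psi_x \circ j_x$ extends to $\PP^1$, and so it vanishes. A general element of $K(x)$ is the value at $c_x$ of a separable polynomial of degree less than $[K(x):K]$, and such a polynomial is a product of linear factors over $K$. Thus the image of $j_x$ generates $P_{K(x)/K}$, and $\psi_x = 0$. Uniqueness follows by taking $g = 0$.
\end{proof}

The group $P_{K(x)/K}$ is trivial when $x$ is a rational point. The lemma therefore shows that every morphism from $\Gm$ to a commutative wound group is constant, and by d\'evissage the same holds for all wound groups.

Next we state the two results of Rosengarten that we will use. The first is the case $r = 1$ of \cite[Prop.\,5.5]{RosExt}, and the second is a case of \cite[Th.\,1.5]{RosRigidity}.

\begin{theorem}[Rosengarten]
\label{thm:ros}
Let $K$ have degree of imperfection $1$, and let $U$ be a wound $K$-group.
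\begin{itemize}
\item[(i)] If $Z$ is a unirational $K$-variety and $z_0 \in Z(K)$, then only finitely many morphisms $Z \to U$ send $z_0$ to the identity. In particular, $\Hom(P_n, U)$ is finite.
\item[(ii)] If $U$ is unirational, then it is commutative.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:homs}
Let $K$ be separably closed of degree of imperfection $1$, let $U$ be a wound $K$-group, and let $E/K$ be a separable extension. Then every $E$-homomorphism $(P_n)_E \to U_E$ is defined over $K$.
\end{corollary}

\begin{proof}
The homomorphism comes from some $\psi\colon (P_n)_S \to U_S$, where $S$ is the spectrum of a smooth $K$-subalgebra of $E$. The set $S(K)$ is dense in the irreducible scheme $S$, and $\Hom(P_n, U)$ is finite. Hence a single $\psi_0$ is the specialization of $\psi$ at a dense set of $K$-points. Since $P_n \times S$ is reduced, $\psi = (\psi_0)_S$.
\end{proof}

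Now let $X$ be a smooth projective separably rationally connected variety. A map $f\colon \PP^1 \to X$ is \emph{very free} if $\mathrm{H}^1(\PP^1, f^*T_X(-2)) = 0$. Over $\Kb$ there is a very free curve through any finite set of points of $X$ \cite[Th.\,IV.3.9]{Kollar}. The very free maps form a smooth $K$-scheme $M$, and the evaluation map $\PP^1 \times M \to X$ is smooth. Likewise, those sending $0$ to a given rational point form a smooth scheme on which evaluation at $\infty$ is smooth \cite[II.3.5]{Kollar}.

\begin{lemma}
\label{lem:uni}
Let $K$ be separably closed, let $X$ be as above, and let $Y \subset X$ be open with $y_0 \in Y(K)$. Let $\pi\colon Y \to G$ be a morphism to a linear algebraic group which sends $y_0$ to the identity. Then $\pi$ factors through a unirational $K$-subgroup of $G$.
\end{lemma}

\begin{proof}
The maximal unirational subgroup of $G$ contains every $K$-rational curve through the identity. It therefore contains $\pi(f(\infty))$ for each very free $f\colon \PP^1_K \to X$ with $f(0) = y_0$ and $f(\infty) \in Y$. Because smooth $K$-schemes have dense sets of rational points, these points $f(\infty)$ are dense in $Y$.
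\end{proof}

\section{Residues along the boundary}
\label{sec:boundary}

Throughout this section, $K$ is separably closed of degree of imperfection $1$, and $X$ is a smooth projective separably rationally connected $K$-variety. Our goal is to describe all maps from open subschemes of $X$ to wound groups. We first construct some.

Let $D \subset X$ be a prime divisor. Since $\Kb = \bigcup_n K_n$ is purely inseparable over $K$, the divisor $H := (D_{\Kb})_{\mathrm{red}}$ is irreducible. Let $n(D)$ be the least $n$ such that $H$ is defined over $K_n$.

\begin{lemma}
\label{lem:divisor}
Let $n = n(D)$. There are a line bundle $\LL$ on $X$ and a section $s \in \mathrm{H}^0(X, \LL) \otimes_K K_n$ with divisor $H$. Moreover, $D_{K_n} = p^nH$.
\end{lemma}

\begin{proof}
Because $X$ is smooth, projective and separably rationally connected, $\mathrm{H}^1(X, \OO_X) = 0$ \cite{Gounelas}. The Picard scheme of $X$ is therefore \'etale, and so constant. As $X(K) \neq \emptyset$, it follows that $\Pic(X) \to \Pic(X_{K_n})$ is bijective. This gives $\LL$ and $s$.

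The section $s^{p^n}$ is defined over $K$, so $p^nH$ is a multiple of $D_{K_n}$. Thus $D_{K_n} = p^mH$ for some $m \leq n$, and $s^{p^m}$ is a scalar multiple of a section of $\LL^{p^m}$ defined over $K$. Write $s = \sum a_ie_i$, where the $e_i$ form a basis of $\mathrm{H}^0(X, \LL)$, and scale $s$ so that one of the $a_i$ equals $1$. The sections $e_i^{p^m}$ are linearly independent over $\Kb$, since $X_{\Kb}$ is reduced. From $s^{p^m} = \sum a_i^{p^m}e_i^{p^m}$ we conclude that every $a_i^{p^m}$ lies in $K$. Hence $H$ is defined over $K_m$, and $m = n$.
\end{proof}

If $\ell$ is a local generator of $\LL$, then $s/\ell$ is a unit of $\OO_X \otimes_K K_n$ away from $D$. Its class modulo $\OO_X^{\times}$ does not depend on $\ell$, so we obtain a morphism
\[
\phi_D\colon X - D \longrightarrow P_{n(D)}.
\]
The section $s$ is unique up to $K_n^{\times}$, so $\phi_D$ is determined by $D$ up to translation. The next proposition says that $\phi_D$ accounts for every possible pole along $D$.

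\begin{proposition}
\label{prop:residue}
Let $U$ be a commutative wound $K$-group, and let $\pi\colon X \dashrightarrow U$ be a rational map. There is a unique homomorphism $\psi\colon P_{n(D)} \to U$ such that $\pi - \psi \circ \phi_D$ is regular at the generic point $\eta$ of $D$.
\end{proposition}

\begin{proof}
Put $n := n(D)$, and let $Y \subset X - D$ be a dense open subscheme on which $\pi$ is defined. Choose a very free curve over $\Kb$ that meets both $H$ and $Y$, and let $M$ be the connected component containing it in the scheme of very free maps. Then $\LL$ has positive degree on every member of $M$. Let $E$ be a separable closure of $K(M)$, and let $f\colon \PP^1_E \to X$ be the generic member. Note that $f(\infty) \in Y$. The extension $E/K$ is separable, so $E' := E \otimes_K K_n$ is a separably closed field of degree $p^n$ over $E$.

We claim that $f$ is transverse to $H$. Consider the morphism from $\A^1 \times M$ to the total space of $T_X$ that sends $(z, g)$ to the derivative of $g$ at $z$. It is smooth, because very freeness implies that the sections of $g^*T_X$ surject onto the $1$-jets at $z$. Over $\Kb$, the vectors that are tangent to $H$ or based at a singular point of $H$ form a closed subset of codimension at least $2$. Its preimage in $\A^1 \times M$ cannot dominate $M$, and the claim follows.

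Thus $f^*H$ is a nonempty sum of distinct $E'$-rational points of $\A^1$. Let $c \in E'$ be one of them, and let $x$ be the closed point of $\A^1_E$ beneath it, so that $E(x) = E(c) \subset E'$. The map $\PP^1_E \to X$ is a limit of smooth morphisms. Consequently $f(x) = \eta$, and the divisor $f^*D$ on $\PP^1_E$ is reduced. The base change of this divisor to $E'$ therefore has multiplicity $[E(x):E]$ at $c$. By Lemma \ref{lem:divisor} the same multiplicity equals $p^n$. We conclude that
\[
E(x) = E', \qquad P_{E(x)/E} = (P_n)_E.
\]
If $\ell$ generates $\LL$ at $\eta$, then by transversality $f^*(s/\ell)$ is the product of $z - c$ and a unit of $\OO_{\PP^1_E, x} \otimes_E E'$. In other words,
\begin{equation}
\label{eq:local}
\phi_D \circ f - j_x \ \text{ is regular at } x.
\end{equation}

Now apply Lemma \ref{lem:partial} over $E$ to the map $\pi \circ f$. It gives a unique $E$-homomorphism $\psi\colon (P_n)_E \to U_E$ for which $\pi \circ f - \psi \circ j_x$ is regular at $x$. By Corollary \ref{cor:homs}, $\psi$ is defined over $K$. By (\ref{eq:local}), it is the unique homomorphism for which $(\pi - \psi \circ \phi_D) \circ f$ is regular at $x$. Finally, $\OO_{X,\eta} \to \OO_{\PP^1_E, x}$ is a local inclusion of discrete valuation rings, so a rational function on $X$ is regular at $\eta$ exactly when its pullback is regular at $x$. Since $U$ is affine, this proves the proposition.
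\end{proof}

Let $Y \subset X$ be a dense open subscheme with a point $y_0 \in Y(K)$. Let $D$ run over the prime divisors contained in $X - Y$, normalize each $\phi_D$ by requiring that $\phi_D(y_0) = 0$, and put
\begin{equation}
\label{eq:phi}
P := \prod_D P_{n(D)}, \qquad \phi := (\phi_D)_D\colon Y \longrightarrow P.
\end{equation}
We can now prove the universal property of $\phi$.

\begin{theorem}
\label{thm:universal}
Let $U$ be a wound $K$-group, not necessarily commutative, and let $\pi\colon Y \to U$ be a morphism sending $y_0$ to the identity. Then there is a unique homomorphism $\psi\colon P \to U$ such that $\pi = \psi \circ \phi$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:uni}, the map $\pi$ lands in the maximal unirational subgroup of $U$, and so does every homomorphism from $P$. By Theorem \ref{thm:ros}(ii), we may therefore assume that $U$ is commutative. For each $D$, let $\psi_D$ be the homomorphism given by Proposition \ref{prop:residue}. Since $\phi_D$ is regular away from $D$, the map $\pi - \sum_D \psi_D \circ \phi_D$ is regular at every point of codimension one of $X$. It thus extends to a morphism from the normal projective variety $X$ to the affine scheme $U$. This morphism is constant, and it vanishes at $y_0$. Hence $\psi := \sum_D \psi_D$ has the required property. Conversely, if $\pi = \psi \circ \phi$, then the restriction of $\psi$ to $P_{n(D)}$ satisfies the condition of Proposition \ref{prop:residue}, so it equals $\psi_D$.
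\end{proof}

\section{The classification}
\label{sec:class}

In this section we apply Theorem \ref{thm:universal} to algebraic groups. A connected linear algebraic group is rational over $\Kb$, so its smooth compactifications are separably rationally connected \cite[IV.3.3]{Kollar}, and the results of \S\ref{sec:boundary} apply to them.

\begin{proposition}
\label{prop:iso}
In the situation of Theorem $\ref{thm:universal}$, suppose that $\pi\colon Y \to U$ is a composite of torsors under split tori and split unipotent groups. Then $\psi\colon P \to U$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $\psi$ is surjective because $\pi$ is, so $U$ is commutative. Morphisms from $\Ga$ and $\Gm$ to $P$ are constant. By the density of rational points, a morphism to $P$ from the total space of one of the given torsors is therefore invariant under the structure group, and so it descends. Thus $\phi = \sigma \circ \pi$ for a morphism $\sigma\colon U \to P$. We have $\sigma(0) = 0$ and $\psi \circ \sigma = \mathrm{id}_U$.

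We claim that $\sigma$ is a homomorphism. For $u \in U(K)$, apply Theorem \ref{thm:universal} to the map $y \mapsto \sigma(\pi(y) + u) - \sigma(u)$. We obtain $\theta_u \in \End(P)$ such that
\[
\sigma(v + u) - \sigma(u) = \theta_u(\sigma(v))
\]
identically in $v \in U$. The ring $\End(P)$ is finite by Theorem \ref{thm:ros}(i), so $\theta_u$ takes a single value $\theta$ for a dense set of $u$. Then $\sigma(v + u) - \sigma(u) = \theta(\sigma(v))$ on all of $U \times U$. Setting $u = 0$ gives $\theta \circ \sigma = \sigma$, which proves the claim. Now $\sigma \circ \psi$ is an endomorphism of $P$ satisfying $(\sigma \circ \psi) \circ \phi = \phi$. By the uniqueness in Theorem \ref{thm:universal}, it is the identity.
\end{proof}

The following is our main result.

\begin{theorem}
\label{thm:unipotent}
Let $K$ be a field of degree of imperfection $1$. Let $G$ be a smooth connected unipotent $K$-group, and let $U$ be its maximal wound quotient. The following are equivalent:
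\begin{itemize}
\item[(i)] $G$ has a smooth compactification.
\item[(ii)] $U$ has a smooth equivariant compactification.
\item[(iii)] There are finite separable extensions $E_i/K$ and integers $n_i \geq 1$ such that
\begin{equation}
\label{eq:standard}
U \simeq \prod_i \R_{E_i/K}\bigl((P_{n_i})_{E_i}\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
If (iii) holds, then
\begin{equation}
\label{eq:standardbar}
\prod_i \R_{E_i/K}\bigl(\PP(K_{n_i})_{E_i}\bigr)
\end{equation}
is an equivariant compactification of $U$. It is smooth and projective because the $E_i$ are separable over $K$, so (ii) holds. The map $G \to U$ is a torsor under a split unipotent group over an affine base. Hence $G \simeq U \times \A^r$ as schemes, and (ii) implies (i).

Suppose that $X$ is a smooth compactification of $G$. Form $P$ and $\phi$ as in (\ref{eq:phi}) for $G_{K_s} \subset X_{K_s}$, taking $y_0$ to be the identity. By Proposition \ref{prop:iso}, the quotient map $G_{K_s} \to U_{K_s}$ equals $\psi \circ \phi$ for an isomorphism $\psi\colon P \to U_{K_s}$. The group $\mathrm{Gal}(K_s/K)$ permutes the boundary divisors $D$ and preserves the integers $n(D)$. Each factor $(P_{n(D)})_{K_s}$ comes from $K$, so permuting the factors defines a descent datum on $P$. The resulting $K$-group has the form (\ref{eq:standard}), with one factor for each Galois orbit of divisors with $n(D) \geq 1$. The normalized maps $\phi_D$ involve no choices, so $\phi$ is Galois equivariant. By its uniqueness, $\psi$ is equivariant as well, and it descends to $K$. This proves (iii).
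\end{proof}

For equivariant compactifications we can identify the variety as well as the group.

\begin{theorem}
\label{thm:equivariant}
Let $K$ be a field of degree of imperfection $1$, and let $X$ be a smooth equivariant compactification of a wound $K$-group $U$. Then there is an isomorphism $(\ref{eq:standard})$ which extends to an isomorphism of $X$ with the variety $(\ref{eq:standardbar})$.
\end{theorem}

\begin{proof}
We show that the isomorphism constructed in the preceding proof extends. An extension is unique if it exists, so we may assume that $K$ is separably closed. Then $\phi\colon U \to P$ is an isomorphism of groups. Put $\overline{P} := \prod_D \PP(K_{n(D)})$, and for $n(D) \geq 1$ let $N_D \subset \overline{P}$ be the pullback of the norm hypersurface from the factor indexed by $D$. The map $\phi$ extends to a morphism $X^{\circ} \to \overline{P}$ on an open subscheme whose complement has codimension at least $2$. Its component $\phi_D$ is given by the coordinates of the section $s$ of Lemma \ref{lem:divisor} in a $K$-basis of $K_n$, where $n = n(D)$, after removing their common divisor of zeros. The norm of $s$ is $s^{p^n}$, which has divisor $D$. Therefore
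\begin{equation}
\label{eq:pullback}
\phi^*N_D \leq D \quad \text{on } X^{\circ}.
\end{equation}

A basis of $\mathrm{Lie}(U)$ gives vector fields on $X$. Their exterior product is a section of $\omega_X^{-1}$ with no zeros on $U$, so its divisor has the form $\sum_D b_DD$. The smooth connected group $U_{\Kb}$ preserves each $(D_{\Kb})_{\mathrm{red}}$. The vector fields are thus tangent to this divisor, and so $b_D \geq 1$ for all $D$. The same construction on $\overline{P}$ gives a section of $\omega_{\overline{P}}^{-1}$ with no zeros on $P$, and a comparison of degrees shows that its divisor is $\sum N_D$. The Jacobian of $\phi$ carries the first section to the pullback of the second. The divisor of this Jacobian on $X^{\circ}$ is consequently
\[
\sum_{n(D) \geq 1} \phi^*N_D \; - \; \sum_D b_DD.
\]
This divisor is effective. By (\ref{eq:pullback}) it must be zero, and for every $D$ we must have $n(D) \geq 1$ and $\phi^*N_D = D$.

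The map $X^{\circ} \to \overline{P}$ is thus \'etale and birational, hence an open immersion, and its image meets every $N_D$. So $X$ and $\overline{P}$ are isomorphic in codimension one. An ample line bundle on $X$ then corresponds to a big line bundle on $\overline{P}$ with the same section ring. A big line bundle on a product of projective spaces is ample, and taking $\mathrm{Proj}$ gives $X \simeq \overline{P}$.
\end{proof}

\begin{corollary}
\label{cor:ptorsion}
Let $K$ be a field of degree of imperfection $1$. A wound form of $\Ga^d$ has a smooth compactification if and only if it is isomorphic to $\R_{E/K}((P_1)_E)$ for a finite \'etale $K$-algebra $E$. Every smooth equivariant compactification of such a form is isomorphic to $\R_{E/K}(\PP^{p-1}_E)$ for some such $E$.
\end{corollary}

\begin{proof}
The group $P_n$ has exponent $p^n$, so all of the $n_i$ in Theorems \ref{thm:unipotent} and \ref{thm:equivariant} equal $1$.
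\end{proof}

\begin{remark}
Equivariance cannot be dropped from Theorem \ref{thm:equivariant}. If $N \subset \PP(K_1)$ is the norm hypersurface, then the projective bundle of $\OO^{p-1} \oplus \OO(N)$ is trivial over $P_1$. It is therefore a smooth compactification of $P_1 \times P_1$, but it is not a product of projective spaces.
\end{remark}

For general linear algebraic groups, the open cell transfers the obstruction to a Cartan subgroup.

\begin{theorem}
\label{thm:linear}
Let $K$ be separably closed of degree of imperfection $1$. Let $G$ be a connected linear algebraic $K$-group with maximal torus $T$, and let $U$ be the maximal wound quotient of the unipotent group $Z_G(T)/T$. If $G$ has a smooth compactification, then $U$ is a product of groups $P_n$. The converse holds when $G$ is solvable.
\end{theorem}

\begin{proof}
A generic cocharacter of $T$ gives an open subscheme $Y = U^- \times Z_G(T) \times U^+$ of $G$, with $U^{\pm}$ split unipotent, and $Y = G$ when $G$ is solvable \cite[Props.\,2.1.8, 2.1.10, 2.1.12]{CGP}. A smooth compactification of $G$ is also one of $Y$. The first assertion follows by applying Proposition \ref{prop:iso} to the composite $Y \to Z_G(T) \to Z_G(T)/T \to U$.

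Conversely, if $U$ is a product of groups $P_n$, then $Z_G(T)/T$ has a smooth compactification $X_0$ by Theorem \ref{thm:unipotent}. The torus $T$ is split, so the $T$-torsor $Z_G(T) \to Z_G(T)/T$ is given by finitely many line bundles. These extend to line bundles $\LL_i$ on $X_0$. The fiber product over $X_0$ of the bundles $\PP(\OO \oplus \LL_i)$ is a smooth compactification of $Z_G(T)$, and its product with a projective space is one of $Y$.
\end{proof}

\section{Groups with no smooth compactification}
\label{sec:examples}

We now show by example that the condition in Theorem \ref{thm:unipotent} is considerably stronger than unirationality. In this section $K$ has degree of imperfection $1$.

\begin{example}
\label{ex:Vn}
For $n \geq 2$, consider the $p$-torsion group
\[
V_n := P_n/P_{n-1} \simeq \R_{K_{n-1}/K}(P_{K_n/K_{n-1}}),
\]
where the isomorphism comes from \cite[Cor.\,A.5.4(3)]{CGP}. An explicit equation for it is given in \cite[Lem.\,3.1]{RosExt}. The second description shows that $V_n$ is wound and $K$-rational. It also shows that $\Hom(P_1, V_n) = 0$, even over $K_s$, because $P_1$ splits over $K_{n-1}$ while $P_{K_n/K_{n-1}}$ is wound. A $p$-torsion group of the form (\ref{eq:standard}) becomes a power of $P_1$ over $K_s$. Hence neither $V_n$ nor any $V_n \times \Ga^r$ has a smooth compactification.
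\end{example}

\begin{example}
\label{ex:twist}
The existence of a smooth compactification does not descend through finite separable extensions. To see this, we first check that $\End(P_1) = \F_p$ when $K$ is separably closed. Choose $x \in \A^1$ with $K(x) = K_1$, and let $\theta$ be an endomorphism. The restriction of $\theta \circ j_x$ to $\A^1 - \{x\}$ lifts to a unit of $K_1[z, (z - c_x)^{-1}]$, which has the form $a(z - c_x)^k$. Then $\theta = k$ by the uniqueness in Lemma \ref{lem:partial}.

For general $K$, the $K_s/K$-forms of $P_1^m$ therefore correspond to the Galois modules $M$ of dimension $m$ over $\F_p$, and the groups $\R_{E/K}((P_1)_E)$ correspond to the permutation modules. By Corollary \ref{cor:ptorsion}, the form attached to $M$ has a smooth compactification if and only if $M$ is a permutation module. This fails whenever $M$ is irreducible and nontrivial, although every form has a smooth compactification over a finite separable extension. For example, when $p > 2$, no nontrivial quadratic twist of $P_1$ has a smooth compactification.
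\end{example}

\begin{example}
\label{ex:perfect}
Let $K$ be separably closed, and consider the perfect group
\[
G := \R_{K_2/K}(\mathrm{SL}_p)/Z, \qquad Z := \R_{K_1/K}(\mu_p).
\]
Identify the diagonal torus of $\mathrm{SL}_p$ with $\Gm^{p-1}$ in such a way that the center $\mu_p$ lies in the first factor. Then $C := \R_{K_2/K}(\Gm)^{p-1}/Z$ is a Cartan subgroup of $G$, and its maximal torus $T$ is the image of $\Gm^{p-1}$. The $p$th power map sends both $\Gm$ and $\R_{K_1/K}(\Gm)$ onto $\Gm$, so $Z \cdot \Gm = \R_{K_1/K}(\Gm)$. It follows that
\[
C/T \simeq V_2 \times P_2^{p-2}.
\]
In particular, the open cell of $G$ is rational, and hence so is $G$.

Suppose that $C/T$ were a product of groups $P_n$ with $n \geq 1$. The $p$-torsion points of $P_n(K)$ lie in $P_1$, so the smooth $p$-torsion subgroup $V_2$ would lie in a power of $P_1$. The projection $C/T \to V_2$ kills that power by Example \ref{ex:Vn}, which is absurd. By Theorem \ref{thm:linear}, $G$ has no smooth compactification.
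\end{example}

\section{Higher degree of imperfection}
\label{sec:higher}

The proof of Proposition \ref{prop:residue} uses the hypothesis on $K$ twice: to identify the residue field of a pole of the generic curve, and to descend the residue to $K$. Over an arbitrary field, we retain the following strengthening of \cite[Prop.\,2.8]{Alfaraj}.

\begin{proposition}
Over any field $K$, a connected linear algebraic group with a smooth compactification is unirational.
\end{proposition}

\begin{proof}
Over $K_s$, apply Lemma \ref{lem:uni} to the identity map. Unirationality of algebraic groups descends through separable extensions \cite[Th.\,1.6]{RosRigidity}.
\end{proof}

One might expect Theorem \ref{thm:unipotent} to hold over all fields once the $P_n$ are replaced by the groups $P_{L/K}$ for arbitrary finite purely inseparable $L/K$. Our last example shows that it does not.

\begin{example}
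\label{ex:quadric}
Let $K$ be separably closed of characteristic $2$ and degree of imperfection at least $3$. Choose an extension $L = K(\sqrt{a_1}, \sqrt{a_2}, \sqrt{a_3})$ of degree $8$, with basis $e_I := \prod_{i \in I}\sqrt{a_i}$ for $I \subset \{1,2,3\}$. For $x = \sum x_Ie_I$, put
\[
Q(x) := x_{\emptyset}x_{123} + x_1x_{23} + x_2x_{13} + x_3x_{12}.
\]
The polar form $B(x,y)$ of $Q$ is the coefficient of $e_{123}$ in $xy$. For any $K$-algebra $A$ and any $x \in L \otimes_K A$, we have $x^2 \in A$, and hence $B(xy, xy') = x^2B(y,y')$. The quadratic form $y \mapsto Q(xy) - x^2Q(y)$ thus has zero polar form. Since $Q(e_I) = 0$, we obtain
\[
Q(xy) - x^2Q(y) = \sum_I y_I^2\,Q(xe_I).
\]
When $x = e_J$, the right side vanishes, so $Q(e_Jy) = e_J^2Q(y)$. Substituting this back gives
\[
Q(xy) = x^2Q(y) + y^2Q(x).
\]
Therefore $x \mapsto Q(x)/x^2$ is a homomorphism $P_{L/K} \to \Ga$. Its kernel $U$ is open in the smooth quadric $\{Q = 0\} \subset \PP(L)$. So $U$ is a wound group of dimension $6$, and the quadric is a smooth equivariant compactification of it.

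We claim that $U$ is not a product of groups $P_{L'/K}$. The group $\Pic(U)$ is a quotient of the Picard group $\Z$ of the quadric, so it is cyclic. On the other hand, if $L' \neq K$, then the complement of $P_{L'/K}$ in $\PP(L')$ is an irreducible hypersurface with no rational points whose degree divides $[L':K]$, so this degree is even. The Picard group of a product of $m$ such groups thus surjects onto $(\Z/2\Z)^m$. We would therefore have $U \simeq P_{L'/K}$ for a single $L'$. This is impossible, because the dimension $[L':K] - 1$ of that group is odd.
\end{example}

\end{document}
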